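\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\ent}{ent}

\begin{document}

\title[Loops in the complement of dimers]
{Loops in the complement of honeycomb dimers are finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully packed loops formed by the complement of a random perfect matching of the hexagonal lattice. We prove that under every non-frozen ergodic Gibbs measure there is no bi-infinite path. This settles a problem left open by Glazman and Rey. As a result every face is surrounded by infinitely many loops, and the corresponding ground states of the Ising antiferromagnet on the triangular lattice have no infinite cluster.

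The proof uses no correlation inequality. It compares two loop expansions of one model of edge colourings with complex weights.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we study the curves that remain on the hexagonal lattice $\HH$ when a random perfect matching is removed. Recall that a \textit{perfect matching}, or dimer configuration, is a set $M$ of edges covering every vertex exactly once. Every vertex has degree two in the complement of $M$, so the components of the complement are finite \textit{loops} and \textit{bi-infinite paths}. They are the domain walls of a ground state of the Ising antiferromagnet on the dual triangular lattice.

A \textit{Gibbs measure} is a law on perfect matchings which is uniform in every finite region, given the matching outside. By an ergodic measure we mean a translation invariant ergodic one, and we call it \textit{non-frozen} if every edge belongs to $M$ with positive probability. The non-frozen ergodic Gibbs measures form a two-parameter family \cite{Sh}, \cite{KOS}. Their local statistics are explicit, but the existence of an infinite path is not a local question.

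The complement of $M$ is the loop $O(n)$ model with loop weight $n=1$ and edge weight $x=\infty$; see \cite{PS} for a survey. Fully packed loops have been studied in the physics literature in e.g.\ \cite{R}, \cite{BN}, \cite{KGN}, \cite{DEI}. Bi-infinite paths were ruled out for $n\geq1$, $nx^2\leq1$ in \cite{GM}, and for $n\in[1,2]$, $x\in[1/\sqrt2,1]$ in \cite{GHZ}. Both proofs rest on a form of the FKG inequality, which is not available in the antiferromagnetic range $x>1$. Partial results for antiferromagnets at high temperature were obtained in \cite{BG}, \cite{CGHP}. Without the FKG inequality, infinite clusters of both signs can coexist in the plane \cite{HM}, and the general non-coexistence theorems of \cite{KK}, \cite{Ti} concern the half-plane.

The closest earlier work is that of Glazman and Rey \cite{GR}. They showed that under a non-frozen ergodic Gibbs measure either every face is surrounded by infinitely many loops, or there is exactly one bi-infinite path (see Theorem \ref{thm:GR} below). The second alternative was expected never to occur, and they left its exclusion open.

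\subsubsection*{Three-colourings}
A perfect matching together with an orientation of the curves in its complement is the same as a proper colouring of the edges with three colours \cite{Ba}. Following the method of Baxter, Kelland and Wu \cite{BKW}, the weight of a loop can be distributed among its turns as complex phases. The resulting colouring model appears in \cite{R}, \cite{KGN}, and its weights are invariant under cyclic permutations of the colours. For the square lattice, identities between height correlations and loop observables obtained from such phases were used in e.g.\ \cite{D}, \cite{L}.

\subsection{Main results}
We prove that \textit{under every non-frozen ergodic Gibbs measure, almost surely the complement of $M$ has no bi-infinite path and every face is surrounded by infinitely many loops} (Theorem \ref{thm:main}). We argue by contradiction, starting from a unique bi-infinite path.

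\subsubsection{Two expansions}
In Section \ref{sec:expansions} we place real charges on finitely many faces and expand the corresponding correlation function of the colouring model in two ways. In the first expansion the loops are those we want to study, and a loop enclosing a charge $s$ has weight $2\cos(\frac\pi3-s)$. In the second the loops are formed by another pair of colours, and the weight is $2\cos(\frac\pi3+\frac s2)$. Both expansions are expectations under probability measures. For small $s>0$ the first weight is larger than $1$, while the second is smaller than $1$.

\subsubsection{An upper bound}
If the three edge densities are not all equal, the second system of loops has a non-zero slope. In Section \ref{sec:upper} we show that its contractible loops are then very unlikely to enclose two distant faces on a suitably chosen line. Consequently the correlation function of well separated small positive charges on that line is at most $2$.

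\subsubsection{Absence of the infinite path}
If there is a bi-infinite path, each face is surrounded by only finitely many loops. In Section \ref{sec:final} we deduce that the first expansion factorizes, and construct well separated charges whose correlation function exceeds $2$. The case of equal densities is treated directly from the symmetry between the colours.

\section{Background and notation}

\subsection{Notation}
We identify faces of $\HH$ with their centres, which form a triangular lattice with unit spacing. The vertices of $\HH$ are properly coloured black and white. An edge has \textit{type} $i\in\{1,2,3\}$ if the vector from its black end to its white end is $u_i$, where $u_1+u_2+u_3=0$. Let $d_i$ be the unit vector obtained by turning $\sqrt3u_i$ through $\frac\pi2$. A dual step $d_i$ crosses an edge of type $i$ with its black end on the left.

Let $v$ be a non-zero vector of the triangular lattice, and write it as a non-negative integer combination of two of the $d_i$. Interleave these steps evenly and repeat them periodically. We obtain a simple bi-infinite dual path through the origin, which we call the \textit{row} in direction $v$. It stays within distance $2$ of the line $\mathbb{R}v$, and among any consecutive steps the number of each kind is within $1$ of its proportional share. We label the faces of the row by $\Z$.

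We write $\HH_L$ for the quotient of $\HH$ by $L$ times the lattice of translations. The $i$-th \textit{flux} of a perfect matching of $\HH_L$ is the number of its edges crossed by a closed dual path consisting of $L$ steps $d_i$. It does not depend on the choice of the path, and the three fluxes add up to $L$.

Throughout, $C$ and $c$ are positive constants which may change from line to line, and
\begin{equation*}
q=e^{\pi\ii/3},\qquad
\omega(s)=qe^{-\ii s}+\bar qe^{\ii s}=2\cos\left(\tfrac\pi3-s\right)=\cos s+\sqrt3\sin s.
\end{equation*}

\subsection{Gibbs measures}
Fix a non-frozen ergodic Gibbs measure $\mu$. Let $\rho_i>0$ be the probability that a given edge of type $i$ is in $M$, so that $\sum\rho_i=1$. We call $\mu$ \textit{symmetric} if all $\rho_i$ equal $\frac13$. Let $a_i=e^{B_i}$ be the sides of a triangle with opposite angles $\pi\rho_i$, scaled so that $\sum B_i=0$. We write $\ent$ for the entropy per fundamental domain. We use the following standard results.

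\begin{theorem}[\cite{CKP}, \cite{Sh}, \cite{KOS}; see also \cite{K}, \cite{G}]
\label{thm:dimers}
\ 
\begin{enumerate}
\item[(a)] If $\nu$ is a translation invariant law on perfect matchings with edge probabilities $\rho_i(\nu)$, then
\begin{equation*}
\ent(\nu)+\sum_iB_i\rho_i(\nu)\leq f:=\frac1\pi\int_0^\pi\ln\max\bigl(a_3,|a_1+a_2e^{\ii\theta}|\bigr)\,d\theta,
\end{equation*}
with equality if and only if $\nu=\mu$.
\item[(b)] If $k_1+k_2+k_3=L$ and $k_i/L\to\rho_i$, the number of perfect matchings of $\HH_L$ with fluxes $k_i$ is $\exp(\ent(\mu)L^2+o(L^2))$.
\item[(c)] The measure $\mu$ is mixing. The edges of $M$ crossed by the row in direction $d_i$ form the discrete sine process of density $\rho_i$. In particular the variance of their number in $y$ consecutive steps tends to infinity with $y$.
\end{enumerate}
\end{theorem}

Let $D(x)$ be the number of finite loops of the complement of $M$ surrounding the face $x$. We have
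\begin{equation}
\label{eq:delta}
\delta:=\mu(D(0)\geq1)>0.
\end{equation}
Indeed, there is a periodic matching whose complement consists of hexagons. By the ergodic theorem, the height function on the boundary of a large box is, with high probability, within a small fraction of the size of the box from a plane of non-extreme slope. Thurston's criterion \cite{Th} then allows any fixed piece of that matching to be placed at the centre, and the Gibbs property gives \eqref{eq:delta}.

\begin{theorem}[Theorem 1.1 of \cite{GR}]
\label{thm:GR}
Either $\mu$-almost surely every face is surrounded by infinitely many loops, or $\mu$-almost surely there is a unique bi-infinite path.
\end{theorem}

\textit{From now until Theorem \ref{thm:main} we assume that $\mu$-almost surely there is a unique bi-infinite path $\gamma$.} A loop surrounding $x$ must cross any dual path from $x$ to $\gamma$, so $D(x)<\infty$ almost surely.

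\section{Two expansions of a correlation function}
\label{sec:expansions}

\subsection{Colourings of the torus}
A \textit{colouring} assigns to the edges colours from $\Z/3\Z=\{0,1,2\}$, with three different colours at each vertex. On $\HH_L$ the edges of colours $j$ and $j+1$ form disjoint loops, which we call $(j,j+1)$-\textit{loops}. We orient them by directing colour $j$ from black to white, and colour $j+1$ from white to black. Exchanging the two colours on a loop reverses it.

For a vertex $z$ put $\epsilon(z)=1$ if the colours $0,1,2$ appear counterclockwise around $z$ and $z$ is black, or clockwise and $z$ is white. Otherwise put $\epsilon(z)=-1$. The weight of a colouring is
\begin{equation*}
w=\prod_z e^{\pi\ii\epsilon(z)/18}.
\end{equation*}
A path turns left at $z$ exactly when its incoming edge follows its outgoing edge in the counterclockwise order. Hence, for each $j$, the $(j,j+1)$-loop through $z$ turns by the angle $\frac\pi3\epsilon(z)$. So $w$ is the product over the $(j,j+1)$-loops of $e^{\ii\Theta/6}$, where $\Theta$ is the total turning angle of the loop. This factor is $q$ for a counterclockwise contractible loop, $\bar q$ for a clockwise one, and $1$ for a non-contractible one.

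Let $g=n!$ with $n\to\infty$, and let $L=2g^2$. Choose $k_i\in2g\Z$ with $\sum k_i=L$ and $k_i/L\to\rho_i$, taking $k_i=L/3$ in the symmetric case. Let $\mathcal C_L$ be the set of colourings of $\HH_L$ in which colour $0$ has fluxes $k_i$, and colours $1$ and $2$ both have fluxes $(L-k_i)/2$. Set
\begin{equation*}
Z_L=\sum_{\mathcal C_L}w,\qquad \langle F\rangle_L=\frac1{Z_L}\sum_{\mathcal C_L}wF.
\end{equation*}
Reversing a contractible loop does not change any flux, and $q+\bar q=1$. Therefore, for each $j$, the number of colourings in $\mathcal C_L$ whose contractible $(j,j+1)$-loops are all counterclockwise is exactly $Z_L$. Let $P_L$ be the uniform measure on these colourings for the pair $(1,2)$, and $Q_L$ the uniform measure for the pair $(2,0)$. Both are translation invariant.

Consider a matching $M$ with fluxes $k_i$. Its complement has some number $n_M\leq2L$ of non-contractible loops, all in the same primitive homology class up to sign. The numbers $L-k_i$ are even, so $n_M$ is even. Colours $1$ and $2$ have equal fluxes exactly when half of these loops are oriented each way. Thus $M$ occurs as colour $0$ in $\binom{n_M}{n_M/2}$ colourings in the support of $P_L$, a number between $1$ and $4^L$. By Theorem \ref{thm:dimers},
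\begin{equation}
\label{eq:Z}
\ln Z_L=\ent(\mu)L^2+o(L^2)=fL^2-L\sum_ik_iB_i+o(L^2).
\end{equation}

\subsection{The correlation function}
Fix a row. Let $n_j(x)$ be the number of edges of colour $j$ it crosses between the faces $0$ and $x$, taken with a minus sign if $x<0$. A \textit{charge} is a finitely supported function $t:\Z\to\mathbb{R}$ on the faces of the row. Write $\Sigma t$ for its sum, and call $t$ \textit{neutral} if $\Sigma t\in2\pi\Z$. For neutral $t$ and large $L$ define
\begin{equation*}
G_L(t)=\Bigl\langle\exp\Bigl(-\ii\sum_xt_x\bigl(n_1(x)-n_2(x)\bigr)\Bigr)\Bigr\rangle_L.
\end{equation*}

For an oriented loop $\ell$, let $h_\ell(x)$ be the signed number of times the row crosses $\ell$ from its right to its left on the way from $0$ to $x$. Put $t\cdot\ell=\sum_xt_xh_\ell(x)$. The function $n_j-n_{j+1}$ is the sum of $h_\ell$ over all $(j,j+1)$-loops. If $\ell$ is contractible and counterclockwise, and $t(\ell)$ denotes the total charge it encloses, then $t\cdot\ell$ equals $t(\ell)$ or $t(\ell)-\Sigma t$.

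We first sum over the orientations of the contractible $(1,2)$-loops. Each contributes $\omega(t(\ell))$. The non-contractible ones contribute $e^{-\ii s}$, where $s$ is the sum of $t\cdot\ell$ over them. Reversing all of them preserves $P_L$ and changes the sign of $s$, so we may replace $e^{-\ii s}$ by $\cos s$, or by $\omega(s)$. We obtain
\begin{equation}
\label{eq:first}
G_L(t)=\E_{P_L}\Bigl[\omega\Bigl(\sum_{\ell\text{ non-contr.}}t\cdot\ell\Bigr)\prod_{\ell\text{ contr.}}\omega(t(\ell))\Bigr],
\end{equation}
where $\ell$ runs over the $(1,2)$-loops.

On the other hand $n_0+n_1+n_2=x$, so
\begin{equation*}
n_1-n_2=\tfrac12(3n_1-x)-\tfrac12(n_2-n_0).
\end{equation*}
Fix colour $1$ and sum over the orientations of the contractible $(2,0)$-loops. Each contributes $\omega(-\frac12t\cdot\ell)=\pm\omega(-\frac12t(\ell))$, and all other factors have modulus one. Hence
\begin{equation}
\label{eq:second}
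|G_L(t)|\leq\E_{Q_L}\prod_{\ell\text{ contr.}}\left|\omega\left(-\tfrac12t(\ell)\right)\right|,
\end{equation}
where $\ell$ now runs over the $(2,0)$-loops.

In the symmetric case we can say more. Reversing all non-contractible $(2,0)$-loops now preserves $Q_L$, so we can average over this reversal before taking absolute values. This inserts the factor $|\cos\frac s2|$ in \eqref{eq:second}, where $s$ is the sum of $t\cdot\ell$ over these loops. Since $|\cos\frac s2|\leq\frac12(|\omega(\frac s2)|+|\omega(-\frac s2)|)$, we may use $|\omega(-\frac s2)|$ instead. Moreover $Q_L$ is the image of $P_L$ under a cyclic shift of the colours. So if $\Sigma t=0$, then $|G_L(t)|$ is at most the $P_L$-expectation of the modulus of the integrand of \eqref{eq:first} for the charge $-t/2$.

\subsection{The infinite volume limit}
Pass to a subsequence along which $P_L$ converges locally to a translation invariant law $\hat\mu$ on colourings of $\HH$. Under $P_L$ each matching has probability at most $4^L/Z_L$. By \eqref{eq:Z} and the subadditivity of entropy, the law of colour $0$ under $\hat\mu$ has entropy at least $\ent(\mu)$. Its edge probabilities are $\rho_i$, so by Theorem \ref{thm:dimers}(a) it is $\mu$. All finite $(1,2)$-loops are counterclockwise under $\hat\mu$. We can therefore regard $\hat\mu$ as the law of a pair $(M,U)$, where $U$ is the set of faces to the left of the oriented path $\gamma$.

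Let $W$ be a segment of the row containing $0$ and the support of $t$. The integrand of \eqref{eq:first} is bounded by $2^{|W|}$. Consider the event that every edge of colour $1$ or $2$ crossed by $W$ lies either on a loop contained in the disc of radius $r$ about the origin, or on one common path inside that disc. This event is local. Since $\gamma$ is unique, its $\hat\mu$-probability tends to $1$ as $r\to\infty$. On this event only one loop of the torus meets $W$ and leaves the disc, and it contributes $\omega(t\cdot\ell)$ to \eqref{eq:first} whether or not it is contractible. Letting $L\to\infty$ and then $r\to\infty$, we obtain the following theorem.

\begin{theorem}
\label{thm:limit}
Under the standing assumption, for every neutral charge $t$,
\begin{equation*}
G(t):=\lim_{L\to\infty}G_L(t)=\E_{\hat\mu}Y_t,\qquad
Y_t=\omega(t(U))\prod_{\ell}\omega(t(\ell)),
\end{equation*}
where $t(U)$ is the total charge in $U$ and $\ell$ runs over the finite loops of the complement of $M$. If $\mu$ is symmetric and $\Sigma t=0$, then $|G(t)|\leq\E_{\hat\mu}|Y_{-t/2}|$.
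\end{theorem}

\section{An upper bound in the non-symmetric case}
\label{sec:upper}

In this section $\mu$ is not symmetric. For a segment $I$ of the row, or a translate of one, let $\Psi(I)$ be the signed number of its crossings with the non-contractible $(2,0)$-loops. We will show that there are a row and constants $c,R_0>0$ such that
\begin{equation}
\label{eq:tail}
\limsup_{L\to\infty}Q_L(\Psi(I)=0)\leq e^{-cR^2}
\end{equation}
for every segment $I$ with $R\geq R_0$ steps. To do this we cut the lattice along many translates of $I$ and reconnect the loops. This turns the question into a count of matchings of colour $0$.

\subsection{The direction of the row}
\label{sec:direction}
Define linear functionals $\beta$ and $\chi$ on the plane by $\beta(u_i)=B_i$ and $\chi(d_i)=1-3\rho_i$, and let $v_*=\sum B_id_i$. The gradient of $\beta$ is a multiple of $\sum B_iu_i$, which is orthogonal to $v_*$. Thus $\beta(v_*)=0$. In a triangle the longer side is opposite the larger angle, so
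\begin{equation*}
\chi(v_*)=-3\sum_iB_i\rho_i=-\sum_{i<j}(B_i-B_j)(\rho_i-\rho_j)<0.
\end{equation*}
Let $\bar\rho$ be the average of the $\rho_i$ over the edges crossed in one period of the row in direction $v$. A period has at most $2|v|$ steps, so $|1-3\bar\rho|\geq|\chi(v)|/(2|v|)$. Taking directions close to that of $v_*$, we find $\kappa>0$ such that for every $\lambda>0$ there is a row with
\begin{equation}
\label{eq:row}
|1-3\bar\rho|\geq\kappa,\qquad|\beta(v)|\leq\lambda|v|.
\end{equation}
We fix $\kappa$ now, and will choose $\lambda$ in Section \ref{sec:cut}.

\subsection{Matchings outside a set of boxes}
Group the vertices into \textit{cells} $\{b_{x,y},w_{x,y}\}$, so that the edges of types $1$, $2$, $3$ are $b_{x,y}w_{x,y}$, $b_{x,y}w_{x+1,y}$ and $b_{x,y+1}w_{x,y}$. A matching of a set of cells is a set of edges meeting these cells and covering each of their vertices exactly once. Its weight $a(M)$ is the product of the $a_i$ over its edges.

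Let $K=10R$, which divides $L$ when $L$ is large. Divide $\HH_L$ into boxes of $K\times K$ cells, remove any $N$ of the boxes, and call the remaining set of cells $\Omega$. We claim that
\begin{equation}
\label{eq:outside}
\sum_{M\text{ matching of }\Omega}a(M)\leq\exp\bigl(f(L^2-NK^2)+C(NK+L)\bigr).
\end{equation}

Every such matching has $|\Omega|+O(NK+L)$ edges, so for this proof we may rescale the weights to have $a_3=1$. Fix the state of the edges with exactly one end in $\Omega$, and of the edges crossing the boundary of the $L\times L$ fundamental domain. There are at most $e^{C(NK+L)}$ ways to do this. It remains to count the perfect matchings of a subgraph of the fundamental domain.

We do so line by line, a line being the set of vertices with a given $y$. Let $A_y$ be the weighted black-to-white adjacency matrix of the subgraph within line $y$. It is a submatrix of a non-negative bidiagonal matrix. The weight of matching a given set of black vertices to a given set of white vertices within the line is therefore the corresponding minor of $A_y$. So the transfer operator of the line is $\bigoplus_k\bigwedge^kA_y$. Its norm is $\prod_j\max(1,s_j)$, where the $s_j$ are the singular values of $A_y$. The edges of type $3$ connect the states of consecutive lines by a partial permutation matrix, whose norm is at most $1$.

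The matrix $A_y$ is a submatrix of a direct sum of $n\times(n+1)$ bidiagonal blocks with entries $a_1,a_2$, one for each maximal run of $n$ cells of $\Omega$ in the line. Passing to a submatrix does not increase singular values. The singular values of a block are $|a_1+a_2e^{\pi\ii j/(n+1)}|$ for $1\leq j\leq n$. Since $|a_1+a_2e^{\ii\theta}|$ decreases on $[0,\pi]$, the block contributes at most $(n+1)f$ to the logarithm of the norm. There are at most $L+NK$ runs in total, and \eqref{eq:outside} follows.

\subsection{Matchings of a box with a slit}
Take a box and a translate of a segment of the row with $R$ steps, starting at the centre of the box. We call it the \textit{slit}. Cut each of the $R$ edges it crosses into a black and a white half-edge. All black half-edges lie on the left of the slit. A matching of the slit box may use half-edges, which have weight $1$. Its complement consists of loops, and of paths ending on the slit or on the boundary of the box.

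We call such a matching \textit{bad} if it contains the same number $n$ of black and of white half-edges, and its complement has at least $|R-3n|-4\sqrt R$ paths with exactly one end at a black half-edge. We claim that there is $c_0>0$, depending only on $\mu$ and $\kappa$, such that
\begin{equation}
\label{eq:inside}
\sum_{M\text{ bad}}a(M)\leq\exp(fK^2-c_0R^2)
\end{equation}
for all large $R$ and all rows with $|1-3\bar\rho|\geq\kappa$.

\subsubsection{Irregular faces}
Let the height increase by $\mathbf 1_{e\in M}-\rho_i$ along a step $d_i$ crossing the edge $e$. These increments add up to zero around every vertex. Let $r<r'$ be large. We call a face $z$ \textit{regular} if
\begin{itemize}
\item the height oscillates by at most $\kappa r/100$ in the disc $\mathbb D(z,r)$, and
\item at most one component of the complement of $M$ in $\mathbb D(z,r')$ meets both $\mathbb D(z,r)$ and the boundary of $\mathbb D(z,r')$,
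\end{itemize}
and \textit{irregular} otherwise. In the box we leave unclassified the $O(Rr')$ faces within distance $r'+2$ of the slit or of the boundary.

We show that there are $c_1,r_1>0$, depending only on $\kappa$, with the following property. If $r'>r\geq r_1$ and $R$ is large enough in terms of $r'$, every bad matching has at least $c_1K^2$ irregular faces. In the two cases below, $c$ and $C$ depend only on $\kappa$.

Suppose first that $|n-\bar\rho R|\geq\kappa R/6$. The height increment along the black side of the slit is $n-\bar\rho R+O(1)$. Consider the straight segment joining the ends of the slit, and shift it perpendicularly to the black side by a distance between $2r'$ and $cR$. If $c$ is small, the increment along the shifted segment is at least $\kappa R/12$ in absolute value. Divide this segment into at most $2R/r+1$ pieces of length at most $r/2$. The increment is at most $\kappa r/100$ on a piece meeting a regular face, and at most $Cr$ on any piece. Hence at least $cR/r$ pieces meet only irregular faces, and the segment meets at least $cR$ irregular faces. Varying the shift gives $cR^2$ irregular faces.

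Now suppose that $|n-\bar\rho R|<\kappa R/6$, so that $|R-3n|\geq\kappa R/2$. Among the paths in the definition of a bad matching, at least $\kappa R/4$ start more than $\kappa R/10$ steps away from both ends of the slit. Such a path ends on the white side of the slit or on the boundary of the box, and it cannot cross the slit. So its diameter is at least $cR$, and it meets $\mathbb D(z,r)$ for at least $cRr$ faces $z$. This gives at least $cR^2r$ incidences between paths and faces. A regular face accounts for at most one incidence. Any face accounts for at most $Cr$, because the paths are disjoint and all leave its disc. If $r$ is large, the regular and the unclassified faces account for less than half of the incidences. Again there are at least $cR^2$ irregular faces.

\subsubsection{The entropy estimate}
Under $\mu$, the first condition of regularity holds with probability tending to $1$ as $r\to\infty$, by the ergodic theorem and the Lipschitz property of heights. For fixed $r$, the second holds with probability tending to $1$ as $r'\to\infty$, because $\gamma$ is unique. Fix $r\geq r_1$ and $r'$ so that a given face is irregular with $\mu$-probability less than $c_1$.

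If \eqref{eq:inside} fails for every $c_0$, there is a sequence of slit boxes with $R\to\infty$ in which the bad matchings have total weight at least $\exp((f-o(1))K^2)$. Choose a bad matching with probability proportional to its weight. The entropy of this law plus the mean of $\ln a(M)$ is the logarithm of the total weight. Shift the matching so that a uniformly chosen cell of the box is at the origin, and let $\nu$ be a subsequential local limit. The slit and the boundary involve only $O(K)$ edges, so $\nu$ is a translation invariant law on perfect matchings of $\HH$. By the subadditivity of entropy, $\ent(\nu)+\sum B_i\rho_i(\nu)\geq f$. Theorem \ref{thm:dimers}(a) gives $\nu=\mu$. But irregularity of a face is a local event, and its $\nu$-probability is at least $c_1$. This contradiction proves \eqref{eq:inside}.

\subsection{Cutting and reconnecting the loops}
\label{sec:cut}
From now on the row satisfies \eqref{eq:row} with $\lambda=c_0/2$. Let $I$ be a segment with $R$ steps, and let $I_b$ be its translate starting at the centre of the box $b$. Let $\psi(I_b)$ be the number of edges of colour $2$ minus the number of edges of colour $0$ crossed by $I_b$.

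Fix a set of $N$ boxes. Let $\mathcal A$ be the set of colourings in the support of $Q_L$ whose contractible $(2,0)$-loops can be reoriented so that $|\psi(I_b)|\leq2\sqrt R$ in all of these boxes simultaneously. We will show that
\begin{equation}
\label{eq:many}
Q_L(\mathcal A)\leq\exp\left(-N\left(\tfrac12c_0R^2-CR\right)+o(L^2)\right).
\end{equation}

\subsubsection{Patterns}
Take a colouring in $\mathcal A$ and reorient it as above. In each of the $N$ segments, list the edges of colours $0$ and $2$ in order. Pair two neighbours of different colours and delete them from the list, and repeat as long as possible. We get a non-crossing pairing with at most $2\sqrt R$ unpaired edges, none of which lies between two edges paired with each other. We call the positions of colour $1$ on the segments, together with these pairings, a \textit{pattern}. There are at most $4^{RN}$ patterns.

Given a pattern $\mathfrak p$, make slits along the $N$ segments. For each pair of edges, join the two black half-edges by an arc running along the left of the slit, and the two white half-edges by an arc running along its right. Rejoin the two halves of each unpaired edge in the list. The arcs can be drawn disjoint from each other, in a thin neighbourhood of the slit, so that they cross only half-edges of colour $1$.

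Consider proper colourings of the edges and half-edges of the slit torus. We call one \textit{compatible} with $\mathfrak p$ if:
\begin{itemize}
\item the half-edges of colour $1$ are exactly the halves of the edges prescribed by $\mathfrak p$;
\item every arc joins a half-edge of colour $0$ to one of colour $2$, and the two halves of a rejoined edge have the same colour;
\item the fluxes of all colours through the two sides of the fundamental domain are as in $\mathcal C_L$.
\end{itemize}
The colours $2$ and $0$, together with the arcs, then form disjoint simple closed oriented curves on the torus. Give the colouring the weight $w\,e^{\ii\Theta/6}$, where $\Theta$ is the total turning along all the arcs, including the turns at their ends. Let $Z(\mathfrak p)$ be the total weight of the compatible colourings. We compute it in two ways.

\subsubsection{Fixing colour $1$}
As before, a contractible curve has weight $q$ or $\bar q$, reversing it preserves compatibility, and a non-contractible curve has weight $1$. So $Z(\mathfrak p)$ is the number of compatible colourings whose contractible curves are all counterclockwise.

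A reoriented element of $\mathcal A$ is compatible with its own pattern. Making its contractible curves counterclockwise gives one of the colourings just counted. The element of $\mathcal A$ can be recovered from the result, the pattern, and the colours that the reoriented colouring had on the segments. Indeed, colour $1$ has not changed, and a non-contractible loop either crosses a segment, where its orientation is recorded, or has not been altered. Therefore
\begin{equation}
\label{eq:AZ}
|\mathcal A|\leq8^{RN}\max_{\mathfrak p}Z(\mathfrak p).
\end{equation}

\subsubsection{Fixing colour $0$}
Now fix the colours of all half-edges, in at most $4^{RN}$ ways, and fix the matching $M$ of the slit torus formed by colour $0$. The phases of the arcs are then determined. So are the colours on every path of the complement of $M$ that ends at a half-edge. Each contractible loop of the complement contributes $q+\bar q=1$, and the non-contractible ones have at most $4^L$ orientations in total.

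The matching $M$ is bad in each of the $N$ boxes. To see this, let $n_j$ be the number of black half-edges of colour $j$ on a slit. There are also $n_0$ white half-edges of colour $0$, and $|n_2-n_0|\leq2\sqrt R$. A path of the complement with both ends at black half-edges has one end of colour $1$ and one of colour $2$. So the number of paths in the box with exactly one such end is at least
\begin{equation*}
|n_1-n_2|=|R-3n_0-2(n_2-n_0)|\geq|R-3n_0|-4\sqrt R.
\end{equation*}
Let $\mathcal B$ be the set of matchings of the slit torus which have the fluxes of colour $0$ and are bad in each of the $N$ boxes. We have shown that
\begin{equation}
\label{eq:ZB}
Z(\mathfrak p)\leq4^{RN+L}|\mathcal B|.
\end{equation}

To bound $|\mathcal B|$ we need the weight of $M\in\mathcal B$. Consider the sum of $\beta$ over the white vertices of the fundamental domain minus its sum over the black vertices, and group the terms according to $M$. An uncut edge of type $i$ contributes $B_i$, with a correction if it crosses a side of the domain. The total correction is determined by the fluxes. On each slit the half-edges of $M$ cover equally many black and white vertices, at most $R$ of each. By \eqref{eq:row}, the values of $\beta$ at these vertices differ by at most $\lambda R+C$. Comparing with a matching of the uncut torus with the same fluxes, which has $Lk_i$ edges of type $i$, we obtain
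\begin{equation*}
\ln a(M)\geq L\sum_ik_iB_i-N(\lambda R^2+CR).
\end{equation*}
On the other hand, \eqref{eq:outside} and \eqref{eq:inside} give
\begin{equation*}
\sum_{M\in\mathcal B}a(M)\leq\exp\bigl(fL^2-c_0NR^2+C(NR+L)\bigr).
\end{equation*}
Since $\lambda=c_0/2$, these two estimates together with \eqref{eq:AZ}, \eqref{eq:ZB} and \eqref{eq:Z} imply \eqref{eq:many}.

\subsubsection{From many segments to one}
Let $p$ be the left-hand side of \eqref{eq:tail}. We may assume that $p>0$, and take $L$ along a subsequence attaining the upper limit. Sample from $Q_L$, and reorient the contractible $(2,0)$-loops by independent fair coins. At most $R$ of them meet $I_b$, and each contributes $0$ or $\pm1$ to $\psi(I_b)$. By Chebyshev's inequality, given $\Psi(I_b)=0$ we have $|\psi(I_b)|\leq2\sqrt R$ with probability at least $\frac34$.

So for large $L$ the expected fraction of boxes with $|\psi(I_b)|\leq2\sqrt R$ is at least $p/2$. With probability at least $p/4$, this fraction is at least $p/4$. Put $N=\lceil pL^2/(4K^2)\rceil$. There are at most $(4e/p)^N$ sets of $N$ boxes, so \eqref{eq:many} yields
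\begin{equation*}
\frac p4\leq\Bigl(\frac{4e}p\Bigr)^N\exp\left(-N\left(\tfrac12c_0R^2-CR\right)+o(L^2)\right).
\end{equation*}
Here $R$ is fixed and $N$ is of order $L^2$. Taking $N$-th roots and letting $L\to\infty$ gives $p\leq4e\exp(-\frac12c_0R^2+CR)$. This proves \eqref{eq:tail}.

\subsection{The bound on the correlation function}
Let $t$ be neutral, and let $W$ be a segment of the row containing $0$ and the support of $t$. For $x\in W$ define
\begin{equation*}
r(x)=\max\{|z-x|:z\in W,\ \Psi([x,z])=0\}.
\end{equation*}
By \eqref{eq:tail}, $\limsup_LQ_L(r(x)=R)\leq2e^{-cR^2}$ for $R\geq R_0$, whatever $W$ is.

Suppose that a contractible $(2,0)$-loop encloses two faces $x,z\in W$. Close the segment $[x,z]$ by a dual path inside this loop. That path meets no non-contractible loop, so $\Psi([x,z])$ is the intersection number of a closed path with the system of all $(2,0)$-loops. It is therefore an integer combination of the numbers $(L-3k_i)/2$, which are divisible by $g$. Once $g>|W|$, it must vanish, and so $|z-x|\leq r(x)$.

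It follows that at most $2r(x)+2$ contractible loops enclose $x$ without enclosing all of $W$. Indeed, walking from $x$ along $W$ in one of the two directions, we leave such a loop within $r(x)+1$ steps. A loop enclosing all of $W$, or no charge, contributes $1$ to \eqref{eq:second}, and any loop contributes at most $2$.

If $t$ has only two charged faces $0$ and $y$, the product in \eqref{eq:second} is thus at most $4^{r(0)+r(y)+2}\leq16^{r(0)+1}+16^{r(y)+1}$. The upper limit of its expectation is bounded independently of $y$.

Next, call a charge \textit{$S$-separated} if its non-zero values lie in $(0,\frac{2\pi}3]$ and the faces of its support are at least $S$ steps apart. Let $t$ be neutral and $S$-separated, with at most $m$ charged faces. If $x$ is charged and $r(x)<S$, a loop enclosing $x$ encloses no other charge. It then contributes $|2\cos(\frac\pi3+\frac{t_x}2)|\leq1$. So the product in \eqref{eq:second} is at most
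\begin{equation*}
\prod_{x:\,r(x)\geq S}4^{r(x)+1}\leq1+\sum_{x:\,r(x)\geq S}4^{m(r(x)+1)},
\end{equation*}
where $x$ runs over the charged faces. For $S\geq R_0$ this gives
\begin{equation*}
|G(t)|\leq1+2m\sum_{R\geq S}4^{m(R+1)}e^{-cR^2}.
\end{equation*}
We have proved the following theorem.

\begin{theorem}
\label{thm:upper}
Under the standing assumption, if $\mu$ is not symmetric, there is a row with the following properties.
\begin{enumerate}
\item[(a)] The function $G$ is bounded on neutral charges supported on sets $\{0,y\}$, uniformly in $y$.
\item[(b)] For every $m$ there is $S$ such that $|G(t)|\leq2$ for all neutral $S$-separated charges $t$ supported on at most $m$ faces.
\end{enumerate}
\end{theorem}

\section{Absence of the infinite path}
\label{sec:final}

In the non-symmetric case we use the row of Theorem \ref{thm:upper}. In the symmetric case we use the row in direction $d_1$. Let $T$ be the translation by the period $v$ of the row. Since $\mu$ is mixing, it is ergodic under $T$.

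\subsection{An exponential moment}
Let $G_y(\tau)$ be the value of $G$ at the charge equal to $\tau$ at $0$ and to $-\tau$ at $y>0$. For $|\tau|\leq\frac\pi6$ the numbers $\omega(\pm\tau)$ are non-negative, and hence so is the corresponding $Y_t$.

We have $\sup_yG_y(\frac\pi6)<\infty$. In the non-symmetric case this is Theorem \ref{thm:upper}(a). In the symmetric case Theorem \ref{thm:limit} gives $G_y(\tau)\leq G_y(-\tau/2)$ for $|\tau|\leq\frac\pi6$. Since $G_y$ is a trigonometric polynomial, iteration gives $G_y(\frac\pi6)\leq G_y(0)=1$.

Let $E_y$ be the event that $D(y)=0$ and that $y$ is on the same side of $\gamma$ as $0$. Since $\omega(\frac\pi6)=\sqrt3$,
\begin{equation*}
G_y(\tfrac\pi6)\geq\E_\mu\bigl[\sqrt3^{\,D(0)}\mathbf 1_{E_y}\bigr].
\end{equation*}
Every edge lies on $\gamma$ with positive probability. Otherwise $\gamma$ would avoid one type of edge and be a single straight zigzag line, whose position cannot have a translation invariant law. By the ergodic theorem, the edges of $\gamma$ have a constant density $\theta>0$ among the edges crossed by the row. The two faces adjacent to such an edge have $D=0$ and lie on opposite sides of $\gamma$. So the set of $y>0$ for which $E_y$ holds almost surely has lower density at least $\theta/2$. Averaging over $y$ and using Fatou's lemma, we obtain
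\begin{equation}
\label{eq:moment}
\E_\mu\sqrt3^{\,D(0)}<\infty.
\end{equation}

\subsection{The symmetric case}
Put $m_j=n_j(y)-y/3$. Since $\sum m_j=0$, we have $\sum_j(m_j-m_{j+1})^2=3\sum_jm_j^2$. Both $\mathcal C_L$ and $w$ are invariant under cyclic shifts of the colours, so
\begin{equation*}
\bigl\langle(n_1(y)-n_2(y))^2\bigr\rangle_L=3\langle m_0^2\rangle_L=3\,\E_{P_L}m_0^2.
\end{equation*}
Trigonometric polynomials of bounded degree converge together with their derivatives. Letting $L\to\infty$ we get $-G_y''(0)=3\operatorname{Var}_\mu n_0(y)$, which tends to infinity with $y$ by Theorem \ref{thm:dimers}(c).

On the other hand, $G_y(\tau)=\E_{\hat\mu}\prod_\ell\omega(-\tau h_\ell(y))$, where the product includes $\gamma$ and each $h_\ell(y)$ is $0$ or $\pm1$. Using $\omega'(0)=\sqrt3$ and $\omega''(0)=-1$, we find
\begin{equation*}
-G_y''(0)=\E_{\hat\mu}\Bigl[4\sum_\ell h_\ell(y)^2-3\Bigl(\sum_\ell h_\ell(y)\Bigr)^2\Bigr]\leq4\bigl(2\,\E_\mu D(0)+1\bigr).
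\end{equation*}
By \eqref{eq:moment} this is bounded. So the standing assumption is false in the symmetric case.

\subsection{The non-symmetric case}
For any charge $t$, neutral or not, define
\begin{equation*}
X_t=e^{-\ii t(U)}\prod_\ell\omega(t(\ell)),
\end{equation*}
where $\ell$ runs over the finite loops. For neutral $t$ we have $Y_t=2\Re(qX_t)$.

\subsubsection{Reduction to an ergodic measure}
Suppose there is a measurable rule, commuting with $T$, which selects one side of $\gamma$ from $M$. Let $\mu'$ be the law of $(M,U)$ when $U$ is the selected side. It is ergodic under $T$. Under $\hat\mu$, the conditional probability given $M$ that $U$ is the selected side is $T$-invariant, and so equals a constant $p$. If there is no such rule, then $\hat\mu$ itself is ergodic under $T$, because an invariant set of measure strictly between $0$ and $1$ would define a rule. In that case put $\mu'=\hat\mu$ and $p=1$.

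For neutral $t$, replacing $U$ by its complement conjugates $X_t$. Writing $\E$ for the expectation under $\mu'$, we have in both cases
\begin{equation}
\label{eq:xi}
G(t)=2\Re(\xi\,\E X_t),\qquad\xi=pq+(1-p)\bar q.
\end{equation}
Note that $\Re\xi=\frac12$ and $|\xi|\leq1$.

\subsubsection{Factorization}
Let $t$ and $t'$ be charges with sums $s$ and $s'$. Put
\begin{equation*}
A=\max(1,|\omega(s)|,|\omega(s+s')|),\qquad A'=\max(1,|\omega(s')|),
\end{equation*}
and suppose that $AA'\leq\sqrt3$. We claim that
\begin{equation}
\label{eq:factor}
\lim_{n\to\infty}\frac1n\sum_{k=n+1}^{2n}\E X_{t+T^kt'}=\E X_t\ \E X_{t'}.
\end{equation}

Take $x$ in the support of $t$ and $x'$ in the support of $t'$, and let $k$ be large. A loop enclosing a non-empty proper part of the support of $t$, or of $T^kt'$, crosses the segment spanned by that support. The number of such loops is bounded independently of $k$. Any other loop with a non-trivial factor either encloses $x$ and contributes $\omega(s)$ or $\omega(s+s')$, or encloses $T^kx'$ and contributes $\omega(s')$. Hence both $|X_{t+T^kt'}|$ and $|X_tX_{T^kt'}|$ are at most
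\begin{equation*}
CA^{D(x)}(A')^{D(T^kx')}\leq C\bigl(\sqrt3^{\,D(x)}+\sqrt3^{\,D(T^kx')}\bigr),
\end{equation*}
with $C$ independent of $k$. By \eqref{eq:moment} and stationarity, both sequences are uniformly integrable. Only finitely many loops enclose a charge of $t$, so almost surely $X_{t+T^kt'}=X_tX_{T^kt'}$ for all large $k$. By the ergodic theorem the averages of $X_tX_{T^kt'}$ converge almost surely to $X_t\,\E X_{t'}$. This proves \eqref{eq:factor}.

Fix $S$. For $|\omega(s)|\leq\sqrt3$, let $\mathcal K(s,m)\subset\mathbb C$ be the closed convex hull of the numbers $\E X_t$, where $t$ runs over the $S$-separated charges with sum $s$ supported on $m$ faces. If $t$ and $t'$ are $S$-separated, so is $t+T^kt'$ for large $k$. By \eqref{eq:factor} and the bilinearity of the product,
\begin{equation}
\label{eq:product}
\mathcal K(s,m)\cdot\mathcal K(s',m')\subset\mathcal K(s+s',m+m')\qquad\text{whenever }AA'\leq\sqrt3.
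\end{equation}

\subsubsection{Charges with sum $\pi$}
We would like to build a charge by adding small values one at a time. However, $\omega(s)>\sqrt3$ for $\frac\pi6<s<\frac\pi2$, so \eqref{eq:product} does not apply in that range. We cross it in a single step, using positivity instead.

Choose $\eta\in(0,\frac\pi6)$ with $(1-4\eta)e^\delta\geq e^{\delta/2}$, where $\delta$ is given by \eqref{eq:delta}. Put $\alpha=\frac\pi2+\eta$ and $m_1=\lceil2/\eta^2\rceil$, and let $u=\mu'(0\in U)$. For $m_1$ given faces, let $V$ be the fraction of them lying in $U$. If the faces are chosen independently and uniformly from $\{v,2v,\dots,nv\}$, then as $n\to\infty$ they are at least $S$ steps apart with probability tending to $1$. By the ergodic theorem, the mean of $(V-u)^2$ is at most $1/m_1+o(1)$. So we can fix $m_1$ faces, at least $S$ steps apart, with $\E|V-u|\leq\eta$.

Let $t$ equal $\alpha/m_1$ on each of these faces. Since $\omega\geq1$ on $[0,\frac{2\pi}3]$, the variable $X_t$ is $e^{-\ii\alpha V}$ times a real number that is at least $1$. Let $\sigma$ be the point of $[\eta,\frac\pi2]$ nearest to $\alpha u$. Then $|\sigma-\alpha u|\leq\eta$, and $|\sigma-\alpha V|\leq\frac\pi2$ always. The cosine below is therefore non-negative, and
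\begin{equation*}
|\E X_t|\geq\E\,\Re(e^{\ii\sigma}X_t)\geq\E\cos(\sigma-\alpha V)\geq1-\eta-\alpha\eta\geq1-4\eta.
\end{equation*}
Thus $\mathcal K(\alpha,m_1)$ contains a point of modulus at least $1-4\eta$.

For a single face with a small charge $\tau>0$ we have
\begin{equation*}
\Re\,\E X_t\geq\cos\tau\ \E\,\omega(\tau)^{D(0)}\geq\cos\tau\,\bigl(1+\delta(\omega(\tau)-1)\bigr)=1+\sqrt3\,\delta\tau+O(\tau^2).
\end{equation*}
Note that $1<\omega(\alpha)<\sqrt3$, and that $|\omega|\leq\omega(\alpha)$ on $[\alpha,\pi]$. Choose $m_2$ so large that for $\tau=(\pi-\alpha)/m_2$ the last display is at least $e^{\delta\tau}$, and $\omega(\alpha)\omega(\tau)\leq\sqrt3$. We can then apply \eqref{eq:product} $m_2$ times. Since $\pi-\alpha>1$, we obtain a point
\begin{equation*}
\zeta\in\mathcal K(\pi,m_1+m_2),\qquad|\zeta|\geq(1-4\eta)e^{\delta(\pi-\alpha)}\geq e^{\delta/2}.
\end{equation*}
The point $\zeta$ may depend on $S$, but $m_1$ and $m_2$ do not.

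\subsubsection{The contradiction}
Choose an even $j_0$ with $e^{\delta j_0/2}\geq4$. Put $m=63j_0(m_1+m_2)$, and let $S$ be given by Theorem \ref{thm:upper}(b) for this $m$. Construct $\zeta$ for this $S$. By the pigeonhole principle, there is $j\in\{j_0,2j_0,\dots,63j_0\}$ such that $|\arg\zeta^j|\leq\frac{2\pi}{63}<\frac1{10}$. Then
\begin{equation*}
2\Re(\xi\zeta^j)\geq|\zeta|^j\left(1-\tfrac2{10}\right)>3.
\end{equation*}
Since $|\omega|=1$ on $\pi\Z$, the inclusion \eqref{eq:product} gives $\zeta^j\in\mathcal K(j\pi,j(m_1+m_2))$. The charges defining this set are neutral, because $j$ is even, and they are supported on at most $m$ faces. By \eqref{eq:xi} and Theorem \ref{thm:upper}(b), every point $z$ of this set satisfies $2\Re(\xi z)\leq2$. So the standing assumption is false in the non-symmetric case as well.

\subsection{The loops under an ergodic Gibbs measure}
We have excluded the second alternative of Theorem \ref{thm:GR} for all edge densities. This gives our main theorem.

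\begin{theorem}
\label{thm:main}
Let $\mu$ be a non-frozen translation invariant ergodic Gibbs measure on perfect matchings of the hexagonal lattice. Then $\mu$-almost surely the complement of the matching contains no bi-infinite path, and every face is surrounded by infinitely many loops.
\end{theorem}

\begin{remark}
Assign spins $\pm1$ to the faces so that adjacent spins agree exactly when the edge between them is in $M$. This is a ground state of the triangular Ising antiferromagnet. A cluster of equal spins cannot cross a loop, so by Theorem \ref{thm:main} all clusters of both signs are almost surely finite.
\end{remark}

\begin{remark}
The proof is qualitative. It gives no rate of decay for the probability that an edge lies on a long loop, and no Russo--Seymour--Welsh estimates.
\end{remark}

\end{document}
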